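\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\title{Stability of the Logarithmic Brunn-Minkowski inequality under hyperplane symmetries with optimal dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\mbox{ $\Box$}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}

\begin{document}
\maketitle

\begin{abstract}
For convex bodies in $\R^n$ sharing $n$ independent hyperplane symmetries, a deficit $\varepsilon$ in the Logarithmic Brunn-Minkowski Inequality forces the distance from the equality case to be at most $(1+O(\frac{\log n}n))\varepsilon^{1/(n+1)}$ in terms of inclusions, and $O(n\varepsilon^{1/3})$ in terms of volume. The two exponents, the limiting constant $1$ and the factor $n$ are all optimal. The Logarithmic Minkowski Inequality is treated as well.
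\end{abstract}

\noindent{\it MSC} 52A40

\section{Introduction}

Let $n\geq 2$, and write $V(K)$ and $h_K$ for the volume and the support function of a convex body $K\subset\R^n$ (see Schneider \cite{Sch}). The Brunn-Minkowski inequality
$$
V((1-\lambda)K+\lambda C)\geq V(K)^{1-\lambda}V(C)^\lambda,\qquad \lambda\in(0,1),
$$
is known to be stable in two senses. Diskant \cite{Dis} and Groemer \cite{Gro} measured closeness to the equality case by inclusions, and Figalli, Maggi, Pratelli \cite{FMP} by the volume of the symmetric difference. Once \cite{FMP} had found the optimal exponent, attention turned to the dependence of the constant on $n$ (see Segal \cite{Seg} and Kolesnikov, Milman \cite{KoM}). We determine both the exponent and the dependence on $n$ for the logarithmic version of the inequality under hyperplane symmetries.

If $K$ and $C$ contain the origin in their interiors, then their $L_0$-sum is
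$$
(1-\lambda)\cdot K+_0\lambda\cdot C=\{x\in\R^n:\,\langle x,u\rangle\leq h_K(u)^{1-\lambda}h_C(u)^\lambda\;\;\forall u\in S^{n-1}\}.
$$
The cone volume measure is $dV_K=\frac1n\,h_K\,dS_K$, where $S_K$ is the surface area measure. The Logarithmic Brunn-Minkowski and Minkowski inequalities read
\begin{align}
\label{logBM}
V((1-\lambda)\cdot K+_0\lambda\cdot C)&\geq V(K)^{1-\lambda}V(C)^\lambda,\\
\label{logM}
\mathcal D(K,C):=n\int_{S^{n-1}}\log\frac{h_C}{h_K}\,\frac{dV_K}{V(K)}-\log\frac{V(C)}{V(K)}&\geq 0.
\end{align}
Call a compact convex set centered if its centroid is the origin. Two convex bodies $K',C'$ form an {\it extremal pair} if
$$
K'=K_1+\ldots+K_m\mbox{ \ and \ }C'=t_1K_1+\ldots+t_mK_m
$$
where $m\geq1$, $t_k>0$, and the $K_k$ are centered compact convex sets whose dimensions are positive and add up to $n$.

B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ} conjectured \eqref{logBM} and \eqref{logM} for origin symmetric bodies, and proved them in the plane. The unconditional case is due to Saroglou \cite{Sar}, building on Uhrin \cite{Uhr}, Bollob\'as, Leader \cite{BoL} and Cordero-Erausquin, Fradelizi, Maurey \cite{CFM}. The recent preprint of OpenAI \cite{OAI} proves the origin symmetric case, and the preprint of Liu, Sun, Xiong \cite{LSX} covers all centered bodies, with equality exactly for extremal pairs. We do not use these two works.

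A linear reflection is a linear map of determinant $-1$ that fixes a hyperplane pointwise. Fix linear reflections $A_1,\ldots,A_n$ whose hyperplanes have only the origin in common. A set is {\it invariant} if it is preserved by each $A_i$, and an extremal pair is invariant if all its summands are. B\"or\"oczky, Kalantzopoulos \cite{BoK} proved \eqref{logBM} and \eqref{logM} for invariant bodies. The corresponding stability problem starts from the condition
\begin{equation}
\label{hyp}
V((1-\lambda)\cdot K+_0\lambda\cdot C)\leq(1+\varepsilon)V(K)^{1-\lambda}V(C)^\lambda
\end{equation}
where $\varepsilon>0$, $\tau\in(0,\frac12]$ and $\lambda\in[\tau,1-\tau]$. In the statements below, $c>1$ stands for a suitable absolute constant.

\begin{theo}[B\"or\"oczky, De \cite{BoD}]
\label{BD}
For invariant convex bodies $K$ and $C$ satisfying \eqref{hyp}, there is an invariant extremal pair with $K'\subset K\subset(1+\omega)K'$ and $C'\subset C\subset(1+\omega)C'$, where $\omega=c^n(\varepsilon/\tau)^{\frac1{95n}}$.
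\end{theo}

The factor $19$ of $95$ comes from a stability version of the Pr\'ekopa-Leindler inequality. The sharp versions by Figalli, van Hintum, Tiba \cite{FHT} and Machado, Ramos \cite{MaR} have $2$ in place of $19$, so the argument of \cite{BoD} would now lead to the exponent $\frac1{10n}$. Our main result has the optimal exponent and an asymptotically optimal constant.

\begin{theo}
\label{main}
If the invariant convex bodies $K$ and $C$ in $\R^n$ satisfy \eqref{hyp}, and
$$
\eta=\left(cn^8\cdot\frac{\varepsilon}{\tau}\right)^{\frac1{n+1}}<1,
$$
then there is an invariant extremal pair $K',C'$ such that
\begin{equation}
\label{incl}
(1-\eta)K'\subset K\subset K'\mbox{ \ and \ }(1-\eta)C'\subset C\subset C'.
\end{equation}
\end{theo}

Here $(cn^8)^{\frac1{n+1}}=1+O(\frac{\log n}n)$. In particular, as long as $\eta\leq\frac12$, one may take $\omega=c(\varepsilon/\tau)^{\frac1{n+1}}$ in Theorem~\ref{BD}. For $\eta>\frac12$, Theorem~\ref{BD} already follows from John's theorem, as in \cite{BoD}. For the volume of the symmetric difference, the exponent does not depend on $n$.

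\begin{theo}
\label{mainvol}
If the invariant convex bodies $K$ and $C$ in $\R^n$ satisfy \eqref{hyp}, then there is an invariant extremal pair $K',C'$ such that
\begin{equation}
\label{vol}
\max\left\{\frac{V(K\Delta K')}{V(K)},\frac{V(C\Delta C')}{V(C)}\right\}\leq cn\left(\frac{\varepsilon}{\tau}\right)^{\frac13}.
\end{equation}
\end{theo}

The same proof applies to the Logarithmic Minkowski inequality.

\begin{theo}
\label{mainM}
If the invariant convex bodies $K$ and $C$ in $\R^n$ satisfy $\mathcal D(K,C)\leq\delta$ for $\delta>0$, then the conclusions of Theorems~\ref{main} and \ref{mainvol} hold with $\delta$ in place of $\varepsilon/\tau$.
\end{theo}

The following examples show that these estimates are optimal. In (i) and (ii), $A_1,\ldots,A_n$ are the reflections through the coordinate hyperplanes.

\begin{theo}
\label{sharp}
\begin{description}
\item[(i)] For $n\geq2$ and $\eta\in(0,\frac12]$, there are invariant $K,C\subset\R^n$ with $\mathcal D(K,C)\leq cn^2\eta^{n+1}$ such that no invariant extremal pair satisfies \eqref{incl} with a number less than $\eta$.
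\item[(ii)] For $n\geq2$ and $s\in(0,\frac1{10}]$, there are invariant $K,C\subset\R^n$ with $\mathcal D(K,C)\leq6(s/n)^3$ such that the left hand side of \eqref{vol} is at least $s/c$ for every invariant extremal pair.
\item[(iii)] For small $s>0$, there are centered $K,C\subset\R^2$ with $\mathcal D(K,C)\leq cs^4$ such that the left hand side of \eqref{vol} is at least $s/c$ for every extremal pair.
\end{description}
\end{theo}

By \eqref{psi} below, the bodies in (i) and (ii) satisfy \eqref{hyp} with any $\lambda=\tau\in(0,\frac12]$ and $\varepsilon/\tau\leq c\,\mathcal D(K,C)$. Thus for $\eta\leq\frac12$, the threshold for $\varepsilon/\tau$ that guarantees \eqref{incl} lies between $\eta^{n+1}/(cn^8)$ and $cn^2\eta^{n+1}$, and \eqref{vol} has the right order in $n$, $\varepsilon$ and $\tau$ whenever it is non-trivial. By (iii), the theorems fail for general centered bodies, already in the plane. We do not know whether Theorem~\ref{main} extends to all centered bodies for large $n$.

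The overall plan follows \cite{BoD}: we exploit the gap between the coordinatewise product and the $L_0$-sum, group the entries of a diagonal matrix into clusters, and pass to general reflections through a Weyl chamber. However, we do not quote a stability version of the Pr\'ekopa-Leindler inequality, but work directly with a transport map. Combining transport with Poincar\'e and trace inequalities goes back to \cite{FMP} and Eldan, Klartag \cite{ElK}.

The unconditional case is stated in Section~\ref{secunc}, prepared in Sections~\ref{sectrans} and \ref{secsum}, and proved in Section~\ref{secuncproof}. Weyl chambers are discussed in Section~\ref{secWeyl}. Section~\ref{secmain} proves Theorems~\ref{main}, \ref{mainvol} and \ref{mainM}, and Section~\ref{secsharp} contains the examples.

\section{The case of unconditional convex bodies}
\label{secunc}

We write $a\lesssim b$ if $a\leq cb$ for an absolute constant $c$, and $a\asymp b$ if $a\lesssim b\lesssim a$. For $J\subset\{1,\ldots,n\}$, let $\R^J$ be the corresponding coordinate subspace. On subsets of $\R^J$, $V$ denotes the Lebesgue measure of $\R^J$. If the convex body $M$ is unconditional, that is, symmetric through the coordinate hyperplanes, then $M_J=M\cap\R^J$ is also its projection to $\R^J$.

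For such an $M$, with norm $\|\cdot\|_M$ and exterior unit normal $\nu$, consider the measure $d\sigma=\langle x,\nu(x)\rangle\,d\mathcal H^{n-1}(x)$ on $\partial M$ and the weights
$$
w_i(x)=\frac{x_i\,\partial_i\|x\|_M}{\|x\|_M},\qquad w_J=\sum_{i\in J}w_i.
$$
The $w_i$ are defined almost everywhere, they are non-negative and $0$-homogeneous, and their sum is $1$. We set
$$
\Lambda(J)=\frac1{V(M)}\int_{\partial M}\min\{w_J,1-w_J\}\,d\sigma=\frac n{V(M)}\int_M\min\{w_J,1-w_J\}\,dx.
$$
To a partition $J_1,\ldots,J_m$ of $\{1,\ldots,n\}$, $m\geq1$, we associate
$$
\Lambda=\sum_{k=1}^m\Lambda(J_k)\mbox{ \ and \ }P=M_{J_1}\oplus\ldots\oplus M_{J_m}\supset M.
$$
The partition is {\it admissible} if $\Lambda\leq\frac18$. A {\it block dilation} is a linear map that acts on each $\R^{J_k}$ as a positive multiple of the identity.

For $\delta>0$, unconditional convex bodies $K,C,M$ form a {\it $\delta$-triple} if $V(K)=V(C)=1$, $V(M)\leq1+\delta$, and
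\begin{equation}
\label{triple}
h_K(u)h_C(u)\leq h_M(u)^2
\end{equation}
whenever $u$ is an exterior normal at a smooth point of $\partial M$ with positive coordinates.

\begin{theo}
\label{unc}
There is an absolute constant $c_0>1$ such that the following hold for every $\delta$-triple $K,C,M$.
\begin{description}
\item[(i)] If $\eta=(c_0n^8\delta)^{\frac1{n+1}}<1$, then there are an admissible partition and a block dilation $\Psi$ such that
$$
(1-\eta)(Q_1\oplus\ldots\oplus Q_m)\subset\Psi K\cap\Psi^{-1}C
$$
whenever each $Q_k$ is one of $(\Psi K)_{J_k}$ and $(\Psi^{-1}C)_{J_k}$.
\item[(ii)] If $c_0n^3\delta\leq1$, then there are an admissible partition and a block dilation $\Psi$ such that $V(L\Delta P)\lesssim n\delta^{\frac13}V(L)$ for $L\in\{\Psi K,\Psi^{-1}C\}$.
\end{description}
\end{theo}

\section{Coordinatewise product and optimal transport}
\label{sectrans}

For an unconditional convex body $L$, let $\wt L=\{y\in\R^n:\,(e^{y_1},\ldots,e^{y_n})\in L\}$. This set is closed and convex, and one cannot leave it by decreasing coordinates. We have $\mu(\wt L)=V(L)$ for $d\mu=2^ne^{y_1+\ldots+y_n}dy$. We carry $\sigma$ and the $w_i$ over to $\partial\wt M$ by $y_i=\log|x_i|$, and put $\one=(1,\ldots,1)$. Polar coordinates and the divergence theorem in $M$ take the form
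\begin{align}
\label{polar}
\int_{\wt M}F\,d\mu&=\int_{\partial\wt M}\int_0^\infty F(z-r\one)e^{-nr}\,dr\,d\sigma(z),\\
\label{div}
\int_{\partial\wt M}Fw_i\,d\sigma&=\int_{\wt M}(F+\partial_iF)\,d\mu,
\end{align}
where $F\geq0$ is measurable in \eqref{polar}, and $F$ is bounded and Lipschitz in \eqref{div}.

By Klartag \cite[Corollary~1.2]{Kla} with $\ell=2$, the normalized restriction of $\mu$ to $\wt M$ satisfies the Poincar\'e inequality ${\rm Var}\,F\leq4\,\mathbb E|\nabla F|^2$. For log-concave measures, the Poincar\'e inequality implies its $L_1$ version up to an absolute factor (see Ledoux \cite{Led} and Milman \cite[Theorem~1.5]{Mil}). Therefore, if a Lipschitz function $F$ has median $0$ with respect to this measure, then
\begin{equation}
\label{cheeger}
\int_{\wt M}|F|\,d\mu\lesssim\int_{\wt M}|\nabla F|\,d\mu.
\end{equation}

\begin{prop}
\label{key}
Let $K,C,M$ be a $\delta$-triple and $\theta\in(0,\frac1n]$. If $\kappa=n\delta/\theta^2$ is less than a suitable absolute constant, then there are an admissible partition with $\Lambda\lesssim\kappa$ and a block dilation $\Psi$ such that both $L\in\{\Psi K,\Psi^{-1}C\}$ satisfy $V(L)\asymp V(M)\asymp1$ and
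\begin{equation}
\label{close}
V(M\backslash e^{2\theta}L)+V(L\backslash e^{2\theta}M)\lesssim\kappa\theta.
\end{equation}
\end{prop}
\proof {\bf Step 1} {\it The transport map, parametrized by midpoints.}

Let $\nabla\varphi$ be the Brenier map from $\mu|_{\wt K}$ to $\mu|_{\wt C}$, where $\varphi$ is convex and lower semicontinuous. By McCann \cite[Theorem~4.4]{McC}, there is a Borel set $X\subset\wt K$ with $\mu(X)=1$ such that for $p\in X$, we have $q=\nabla\varphi(p)\in\wt C$, the Alexandrov Hessian $H$ of $\varphi$ at $p$ exists and is positive definite, and
\begin{equation}
\label{MA}
e^{\langle p,\one\rangle}=e^{\langle q,\one\rangle}\det H.
\end{equation}
By Minty's theorem (see \cite{Min} or Alberti, Ambrosio \cite{AlA}), each $y\in\R^n$ has a unique representation $y=\frac12(p+q)$ with $q\in\partial\varphi(p)$, and $v(y)=\frac12(q-p)$ is $1$-Lipschitz on $\R^n$. Let
$$
Y=\{y:\,y-v(y)\in X\}\subset S=\{y:\,y-v(y)\in\wt K\mbox{ and }y+v(y)\in\wt C\}.
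$$
The set $S$ is closed. By \eqref{triple} and the Cauchy-Schwarz inequality, $M$ contains the coordinatewise geometric mean of any two positive points of $K$ and $C$. Hence $S\subset\wt M$.

Almost everywhere on $Y$, the Jacobian matrix $\nabla v$ satisfies $I+\nabla v=H(I-\nabla v)$, so it is symmetric with eigenvalues in $(-1,1)$. By \eqref{MA}, the two numbers $e^{\langle y\pm v(y),\one\rangle}\det(I\pm\nabla v)$ coincide, and hence both equal their geometric mean. Since ${\rm id}-v$ is a Lipschitz bijection from $Y$ onto $X$, the area formula gives
\begin{equation}
\label{area}
\mu(({\rm id}-v)(Z))=\int_Z\sqrt{\det(I-(\nabla v)^2)}\,d\mu\leq\int_Ze^{-|\nabla v|^2/2}\,d\mu
\end{equation}
for Borel sets $Z\subset Y$, where $|\nabla v|^2=\sum_i|\nabla v_i|^2$. The same bound holds for ${\rm id}+v$, which maps $Y$ onto almost all of $\wt C$. The case $Z=Y$ yields $V(M)\geq1$ and $\int_{\wt M}(1-\one_Ye^{-|\nabla v|^2/2})\,d\mu\leq\delta$. Thus the set $B=\{y\in\wt M:\,y\not\in Y\mbox{ or }|\nabla v(y)|>1\}$ satisfies
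\begin{equation}
\label{energy}
\mu(B)+\int_{\wt M\backslash B}|\nabla v|^2\,d\mu\leq3\delta.
\end{equation}
For $z\in\partial\wt M$, let $\varrho(z)$ be the smaller of $\frac1n$ and $\inf\{r\geq0:\,z-r\one\in S\}$. By \eqref{polar},
\begin{equation}
\label{depth}
\int\varrho\,d\sigma\leq e\,\mu(\wt M\backslash S)\lesssim\delta.
\end{equation}

\noindent{\bf Step 2} {\it The map $v$ is nearly constant, also on the boundary.}

Let $a_i$ be a median of $v_i$ with respect to $\mu|_{\wt M}$. Using the metric $d(s,t)=\min\{|s-t|,\frac1n\}$ on $\R$, set $f_i=d(v_i,a_i)$ and
$$
I_1=\sum_i\int_{\wt M}f_i^2\,d\mu,\qquad I_2=\sum_i\int_{\wt M}f_i|\nabla v_i|\,d\mu.
$$
Applying \eqref{cheeger} to ${\rm sign}(v_i-a_i)f_i^2$ gives $I_1\lesssim I_2$. We use $\sum_if_i|\nabla v_i|\leq1$ on $B$ and the Cauchy-Schwarz inequality off $B$, and obtain $I_2\leq3\delta+\sqrt{3\delta I_1}$ from \eqref{energy}. Therefore $I_1,I_2\lesssim\delta$, and \eqref{div} yields
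\begin{equation}
\label{trace}
\int\sum_iw_if_i^2\,d\sigma\leq I_1+2I_2\lesssim\delta.
\end{equation}
Next let $f=\max_if_i$, and $f^*(z)=\max\{f(z-r\one):\,0\leq r\leq\frac1n\}$ for $z\in\partial\wt M$. On this segment, the maximum of $f^2$ is at most its mean plus its total variation, and $|\partial_rf^2|\leq2\sqrt n\sum_if_i|\nabla v_i|$ almost everywhere. By \eqref{polar},
\begin{equation}
\label{maximal}
\int(f^*)^2\,d\sigma\leq e(nI_1+2\sqrt n\,I_2)\lesssim n\delta.
\end{equation}

\noindent{\bf Step 3} {\it We have}
\begin{equation}
\label{pairs}
\int\sum_{i,j}w_iw_j\,d(a_i,a_j)^2\,d\sigma\lesssim\delta.
\end{equation}

Let $z$ be a smooth point of $\partial\wt M$ with $\varrho=\varrho(z)<\frac1n$, so that $y=z-\varrho\one\in S$. The gradient $u$ of $\|\cdot\|_M$ at $(e^{z_1},\ldots,e^{z_n})$ satisfies $h_M(u)=1$ and $w_i=u_ie^{z_i}$. Hence $h_K(u)\geq e^{-\varrho}\sum_iw_ie^{-v_i(y)}$ and $h_C(u)\geq e^{-\varrho}\sum_iw_ie^{v_i(y)}$, and \eqref{triple} gives
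$$
e^{2\varrho}\geq\sum_{i,j}w_iw_j\cosh(v_i(y)-v_j(y))\geq1+\frac12\sum_{i,j}w_iw_j(v_i(y)-v_j(y))^2.
$$
As $|v(y)-v(z)|\leq\sqrt n\,\varrho\leq\sqrt\varrho$, we also have
$$
d(a_i,a_j)\leq f_i(z)+f_j(z)+2\sqrt\varrho+|v_i(y)-v_j(y)|.
$$
So the integrand in \eqref{pairs} is $\lesssim\varrho+\sum_iw_if_i^2$ at $z$. This bound is trivial if $\varrho(z)=\frac1n$. Now \eqref{pairs} follows from \eqref{depth} and \eqref{trace}.\medskip

\noindent{\bf Step 4} {\it If $\Phi={\rm diag}(e^{a_1},\ldots,e^{a_n})$ and $L_0\in\{\Phi K,\Phi^{-1}C\}$, then}
\begin{equation}
\label{close0}
V(M\backslash e^\theta L_0)\lesssim\frac{n\delta}\theta\mbox{ \ and \ }\frac{V(L_0\backslash e^\theta M)}{V(L_0)}\lesssim\frac{n\delta}\theta.
\end{equation}

We treat $L_0=\Phi K$, for which $\wt{L_0}=\wt K+a$. For $\Phi^{-1}C$, change the signs of $v$ and $a$. If $z\in\partial\wt M$ and $\varrho(z),f^*(z)<\frac1n$, then $z-(\varrho+f^*)\one\in\wt K+a$. Therefore, the set of $r\geq0$ with $z-r\one\not\in\wt K+a+\theta\one$ has measure at most
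$$
\varrho+(f^*-\theta)_+\leq\varrho+(f^*)^2/\theta
$$
with respect to $e^{-nr}dr$. For the remaining $z$, the right hand side is at least the total mass $\frac1n$. The first estimate thus follows from \eqref{polar}, \eqref{depth} and \eqref{maximal}.

By \eqref{area}, the ratio in the second estimate is at most the $\mu$-measure of the set of $y=z-r\one\in\wt M$ with $y-v(y)+a-\theta\one\not\in\wt M$. Any such $y$ satisfies $\max_i|v_i(y)-a_i|>r+\theta$. If $r\leq\frac1n$, then $f^*(z)\geq\max\{r,\theta\}$, and these points have measure at most $\theta^{-1}\int(f^*)^2d\sigma$. If $r>\frac1n$, then $f(y)=\frac1n$, and these points have measure at most $n^2I_1\leq nI_1/\theta$. This proves \eqref{close0}. Since $n\delta/\theta=\kappa\theta$ is small and $e^{n\theta}\leq e$, we also get $V(L_0)\asymp1$.\medskip

\noindent{\bf Step 5} {\it The choice of the partition.}

For each $l\in\mathbb Z$, the numbers $a_i$ cut $[l\theta,(l+1)\theta]$ into at most $n+1$ intervals. Choose one of them at random, with probability proportional to the square of its length, and mark its midpoint. An interval of length $g$ is chosen with probability at most $(n+1)g^2/\theta^2$. Put $i$ and $j$ into the same class if there is no mark between $a_i$ and $a_j$. The probability that $i$ and $j$ are separated is at most
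$$
\min\{1,(n+1)(a_i-a_j)^2/\theta^2\}\leq(n+1)\,d(a_i,a_j)^2/\theta^2.
$$
Now $\sum_k\min\{w_{J_k},1-w_{J_k}\}\leq2\sum_kw_{J_k}(1-w_{J_k})$, which is twice the sum of $w_iw_j$ over the separated ordered pairs. By \eqref{pairs}, some outcome satisfies $\Lambda\lesssim\kappa$, and hence is admissible.

Consecutive marks are at distance less than $2\theta$. So there is a block dilation $\Psi$ whose entries differ from those of $\Phi$ by factors in $[e^{-\theta},e^\theta]$, and \eqref{close0} yields \eqref{close}.
\proofbox

\section{Unconditional convex bodies close to a direct sum}
\label{secsum}

Let $A$ and $F$ be origin symmetric convex bodies in the same space, and let $\alpha=V(A\cap F)/V(A)$. The dilation inequality of Lov\'asz, Simonovits \cite{LoS} (see also Gu\'edon \cite{Gue}) says that $V(A\backslash tF)\leq(1-\alpha)^{\frac{t+1}2}V(A)$ for $t\geq1$. In particular, $V(A\cap3F)\geq(2-\alpha)V(A\cap F)\geq2^{1-\alpha}V(A\cap F)$. By the Brunn-Minkowski inequality,
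\begin{equation}
\label{shell}
V\big((1-t)(A\cap F)+t(A\cap3F)\big)\geq2^{t(1-\alpha)}V(A\cap F)\mbox{ \ for $t\in[0,1]$},
\end{equation}
where the set on the left is contained in $A\cap(1+2t)F$.

In the first two lemmas, $M$ is any unconditional convex body, and $\Lambda$ and $P$ belong to an arbitrary partition. A result in the spirit of the first one, in terms of the cone volume measure, is due to B\"or\"oczky, Henk \cite{BoH}.

\begin{lemma}
\label{product}
$V(P\backslash M)\leq4\Lambda\,V(P)$.
\end{lemma}
\proof We may assume that $m\geq2$ and $4\Lambda<1$. Fix a class $J$, write $x=(p,q)\in\R^J\times\R^{J^c}$, and for $s\geq0$, set
$$
M(s)=\{(p,q):\,(p,e^{-s}q)\in M\mbox{ and }(e^{-s}p,q)\in M\}.
$$
Pr\'ekopa's theorem in logarithmic coordinates shows that $\log V(M(s))$ is concave. At smooth points $x\in\partial M$, we have $e^{-s}\leq\|x\|_{M(s)}=1-s\min\{w_J,1-w_J\}+o(s)$. Since $V(M(s))=\frac1n\int\|x\|_{M(s)}^{-n}d\sigma$, the right derivative of $\log V(M(s))$ at $0$ is $\Lambda(J)$. Hence
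$$
V(M(\log2))\leq2^{\Lambda(J)}V(M).
$$
For $q\in M_{J^c}$, let $F=\{p:\,(p,q)\in M\}\subset M_J$ and $\alpha(q)=V(F)/V(M_J)$. If $p\in\frac12F+\frac12(M_J\cap3F)$, then $(p,q/2)\in M$ by convexity, and $(p/2,q)\in M$ as $p\in2F$. By \eqref{shell}, the fibre of $M(\log2)$ over $q$ has volume at least $2^{(1-\alpha(q))/2}V(F)$. Jensen's inequality now gives
$$
\int_M\alpha(q)\,dx\geq(1-2\Lambda(J))V(M).
$$
The same holds for the function $\beta(p)$ obtained by exchanging $J$ and $J^c$. Since $\alpha+\beta\leq1+\alpha\beta$, we deduce
$$
(2-4\Lambda(J))V(M)\leq V(M)+\int_{M_J\oplus M_{J^c}}\alpha\beta\,dx=V(M)+\frac{V(M)^2}{V(M_J)V(M_{J^c})};
$$
that is, $V(M)\geq(1-4\Lambda(J))V(M_J)V(M_{J^c})$. Multiply these inequalities over the classes, and use the Loomis-Whitney inequality $\prod_kV(M_{J_k^c})\geq V(M)^{m-1}$ (see Bollob\'as, Thomason \cite{BoT}). We obtain $V(M)\geq(1-4\Lambda)V(P)$.
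\proofbox

A better estimate holds near a corner of $P$. It is the reason why the exponent in Theorem~\ref{main} is $\frac1{n+1}$ and not $\frac1{n+2}$.

\begin{lemma}
\label{corner}
Let $m\geq2$, $(1-\frac1n)P\subset M$, $\beta\in(0,1]$ and $\gamma\in(0,\frac1n]$. Let $Q=Q_1\oplus\ldots\oplus Q_m$ for unconditional convex bodies $Q_k$ in $\R^{J_k}$. If $Z\subset P\backslash e^\beta M$ is a Borel set, and for each $x\in Z$, the projections of $x$ to all the $\R^{J_k}$ have $Q$-norm in $[e^{-\gamma},1]$, then
$$
V(Z)\lesssim\frac{n^2\gamma^2}\beta\,\Lambda\,V(M).
$$
\end{lemma}
\proof Up to a null set, $Z$ is covered by the sets $Z(J)=\{x\in Z:\,w_J(x)\geq\frac1n\}$ where $J$ runs through the classes. Fix $J$, and put $\omega=\min\{w_J,1-w_J\}$. In polar coordinates in $\R^J$ and $\R^{J^c}$, we have $x=(e^{-s}p,e^{-t}q)$ with $\|p\|_Q=\|q\|_Q=1$, and
$$
dx=e^{-|J|s-|J^c|t}\,ds\,dt\,d\pi(p,q)
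$$
for a suitable measure $\pi$. Fix $(p,q)$ such that $\|\cdot\|_M$ is differentiable at $x$ for almost all $(s,t)$. The points of $Z(J)$ have $s,t\in[0,\gamma]$, so the pair $(p,q)$ contributes at most $\gamma^2$ to the volume of $Z(J)$. We claim that if its contribution is non-zero, then it contributes $\gtrsim\beta/n^3$ to $\int_P\omega\,dx$.

Let $x_0=(e^{-s_0}p,e^{-t_0}q)\in Z(J)$ and $r_0=t_0-s_0$. The weights depend only on $r=t-s$, and the convex function $g(r)=\log\|(p,e^{-r}q)\|_M$ satisfies $-g'=1-w_J$. Thus for $r\geq r_0$, we have $w_J\geq\frac1n$, and hence $\omega\geq-g'/n$. Since $\|x_0\|_M\geq e^\beta$ and $\|(e^{-s_0}p,0)\|_M\leq1$, the convexity of the norm gives
$$
n\int_{r_0}^{r_0+1/n}\omega\,dr\geq g(r_0)-g(r_0+\tfrac1n)\geq(1-e^{-1/n})(1-e^{-\beta})\geq\frac\beta{4n}.
$$
The points with $s-s_0\in[0,\frac1n]$ and $r-r_0\in[0,\frac1n]$ lie in $P$, and the density is at least $e^{-3}$ there. The claim follows. Therefore,
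$$
V(Z(J))\lesssim\frac{n^3\gamma^2}\beta\int_P\omega\,dx\leq\frac{4n^3\gamma^2}\beta\int_M\omega\,dx=\frac{4n^2\gamma^2}\beta\,\Lambda(J)V(M),
$$
and we sum over $J$.
\proofbox

The last lemma transfers closeness to a direct sum to the coordinate sections.

\begin{lemma}
\label{section}
Let $L$ and $P=P_J\oplus P_{J^c}$ be unconditional convex bodies where $J,J^c\neq\emptyset$, and let $0<\theta\leq\frac1{16n^2}$. If $V(P\backslash e^{2\theta}L)+V(L\backslash e^{2\theta}P)\leq\kappa V(P)$ and $n^2\kappa$ is less than a suitable absolute constant, then
$$
V(P_J\backslash e^{2\theta}L_J)\leq\kappa V(P_J)\mbox{ \ and \ }V(L_J\backslash e^{6n\theta}P_J)\lesssim n^2\kappa V(P_J).
$$
\end{lemma}
\proof The first estimate holds because $(P_J\backslash e^{2\theta}L_J)\times P_{J^c}\subset P\backslash e^{2\theta}L$. For the second, we may assume that $V(P_J)=V(P_{J^c})=1$. For $q\in P_{J^c}$, let $F\subset F'\subset L_J$ be the fibres of $L$ over $e^{-2\theta}q$ and $(1-\frac1n)e^{-2\theta}q$. By Fubini's theorem, $q$ can be chosen so that
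\begin{equation}
\label{fibres}
V(P_J\backslash e^{2\theta}F)+V(F'\backslash e^{2\theta}P_J)\lesssim\kappa.
\end{equation}
Then $V(F)\asymp1$ and $V(F'\backslash e^{4\theta}F)\lesssim\kappa$.

For $p\in\partial F$, let $\rho(p)=1/\|p\|_{L_J}\geq1$. Convexity gives $(1-\frac1n)F+\frac1nL_J\subset F'$, so $(1+\frac{\rho(p)-1}n)p\in F'$. Let $F_1=(1+5n\theta)F$, and let $\sigma_F$ be the analogue of $\sigma$ for $F$. Since $e^{4\theta}\leq1+5\theta$ and $(1+\frac2n)^n(1+5n\theta)^n\lesssim1$, polar coordinates yield
$$
V\big((L_J\cap(1+\tfrac2n)F_1)\backslash F_1\big)\lesssim\int_{\partial F}(\rho-1-5n\theta)_+\,d\sigma_F\leq nV(F'\backslash e^{4\theta}F)\lesssim n\kappa.
$$
By \eqref{shell} with $t=\frac1n$, the left hand side is at least $(2^{(1-\alpha)/n}-1)V(F)$ for $\alpha=V(L_J\cap F_1)/V(L_J)$. Hence $1-\alpha\lesssim n^2\kappa$. In particular $\alpha\geq\frac12$, and $V(L_J\backslash F_1)\lesssim n^2\kappa$. Finally, $V(F_1\backslash e^{6n\theta}P_J)\lesssim\kappa$ by \eqref{fibres}.
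\proofbox

\section{Proof of Theorem~\ref{unc}}
\label{secuncproof}

The implied constants in this section do not depend on $c_0$, which is chosen large enough for all the smallness conditions to hold.

For (ii), apply Proposition~\ref{key} with $\theta=\delta^{\frac13}$, so that $\kappa=n\theta\leq c_0^{-1/3}$. Lemma~\ref{product} gives $V(P)\leq2V(M)$ and $V(P\backslash M)\lesssim\kappa$. Since $e^{2n\theta}-1\lesssim\kappa$, \eqref{close} yields $V(L\Delta M)\lesssim\kappa$, and (ii) follows.

For (i), apply Proposition~\ref{key} with
\begin{equation}
\label{kappa}
\theta=\frac\eta{16n^2},\mbox{ \ and hence \ }\kappa=\frac{256\,\eta^{n-1}}{c_0n^3}.
\end{equation}
Again $V(P)\asymp1$ and $V(P\backslash M)\lesssim\kappa$. Let $Q=Q_1\oplus\ldots\oplus Q_m$ be as in (i), and let $L\in\{\Psi K,\Psi^{-1}C\}$. We suppose that $(1-\eta)z\not\in L$ for an extreme point $z$ of $Q$, and derive a contradiction. Set
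$$
D=(1-\eta_1)z+\eta_1Q\subset Q\mbox{ \ for \ }\eta_1=(1-\tfrac1n)\eta,
$$
so that $V(D)\geq\frac14\eta^nV(Q)$. The $L$-norm of the centre of $D$ exceeds $\frac{1-\eta_1}{1-\eta}\geq1+\frac\eta n>e^{8n\theta}$. Therefore,
\begin{equation}
\label{half}
V(D\backslash e^{8n\theta}L)\geq\tfrac12V(D).
\end{equation}
If $m=1$, then $Q\in\{\Psi K,\Psi^{-1}C\}$. In this case, \eqref{half} and \eqref{close} give $\eta^n\lesssim V(Q\backslash e^{4\theta}L)\lesssim\kappa\theta\lesssim\eta^n/c_0$, which is impossible for large $c_0$.

Let $m\geq2$. By \eqref{close}, Lemma~\ref{section} applies to both $\Psi K$ and $\Psi^{-1}C$, with a constant multiple of $\kappa$. Its first estimate gives $V(Q_k)\geq e^{-2\theta|J_k|}(1-O(\kappa))V(M_{J_k})$, and so $V(Q)\gtrsim1$. We have $D=D_1\oplus\ldots\oplus D_m$ with $D_k\subset Q_k$, and $V(D_k)\gtrsim\eta^{n-1}V(M_{J_k})$ because $|J_k|\leq n-1$. The second estimate of the lemma thus shows that
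$$
\frac{V(D\backslash e^{6n\theta}P)}{V(D)}\leq\sum_{k=1}^m\frac{V(Q_k\backslash e^{6n\theta}M_{J_k})}{V(D_k)}\lesssim\frac{n^3\kappa}{\eta^{n-1}}\lesssim\frac1{c_0}.
$$
Together with \eqref{half}, this implies
\begin{equation}
\label{lower}
V(D')\gtrsim\eta^n\mbox{ \ for \ }D'=(P\cap e^{-6n\theta}D)\backslash e^{2n\theta}L.
\end{equation}
On the other hand, \eqref{close} gives
$$
V(D'\cap e^{n\theta}M)\leq e^{n^2\theta}V(M\backslash e^{2\theta}L)\lesssim\kappa\theta\lesssim\eta^n/c_0.
$$
To contradict \eqref{lower}, it remains to prove that $Z=D'\backslash e^{n\theta}M$ satisfies $V(Z)\lesssim\eta^n/c_0$.

If $\eta\geq\frac1{4n}$, then $V(Z)\leq V(P\backslash M)\lesssim\kappa\leq4n\eta\kappa$, which suffices by \eqref{kappa}.

If $\eta<\frac1{4n}$, then \eqref{kappa} gives $V(P\backslash M)<\frac12n^{-n}V(P)$. Hence $(1-\frac1n)P\subset M$. Indeed, if $x\in P$ and $(1-\frac1n)x\not\in M$, then half of $(1-\frac1n)x+\frac1nP$ would lie in $P\backslash M$. Since $z$ is an extreme point, its projections to the $\R^{J_k}$ have $Q$-norm $1$. So the projections of the points of $D$ have $Q$-norm in $[1-2\eta,1]\subset[e^{-4\eta},1]$. Lemma~\ref{corner}, applied to $e^{-6n\theta}Q$ with $\gamma=4\eta$ and $\beta=n\theta$, yields $V(Z)\lesssim n^3\eta\kappa\lesssim\eta^n/c_0$.
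\proofbox

\section{Coxeter groups and Weyl chambers}
\label{secWeyl}

Let $K$ and $C$ be invariant convex bodies. We recall the reduction used in \cite{BoK,BoD}, which rests on Barthe, Fradelizi \cite{BaF}. After a linear transformation, which does not affect our statements, the $A_i$ are orthogonal reflections. There is an orthogonal decomposition $\R^n=E_1\oplus\ldots\oplus E_l$ such that the closure $G$ of the group generated by the $A_i$ is $G_1\times\ldots\times G_l$, where $G_j$ is either an irreducible finite reflection group in $E_j$, or is $O(E_j)$. We replace each infinite $G_j$ by the symmetry group of a centered regular simplex in $E_j$, and obtain a finite reflection group $\Gamma\subset G$.

The following facts can be found in Humphreys \cite[Chapters~1 and 2]{Hum}. The unit simple roots $\alpha_1,\ldots,\alpha_n$ of $\Gamma$ form a basis. For $i\neq j$, either $\langle\alpha_i,\alpha_j\rangle=0$ or $\langle\alpha_i,\alpha_j\rangle\leq-\frac12$. The pairs of the second kind are the edges of the Coxeter graph, whose components span the $E_j$. For $Tx=(\langle x,\alpha_1\rangle,\ldots,\langle x,\alpha_n\rangle)$, the chamber $W=T^{-1}\R^n_{\geq0}$ is a fundamental domain of $\Gamma$. If $u\in W$ and $g\in\Gamma$, then $u-gu$ is a non-negative combination of the $\alpha_i$.

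It follows that $\langle gu,x\rangle\leq\langle u,x\rangle$ for $u,x\in W$. Averaging over $g$ also shows that $u=\sum_iu_i\alpha_i$ with all $u_i\geq0$. Hence for a $\Gamma$-invariant convex body $L$, the unconditional convex body
$$
\wh L=\Big\{x\in\R^n:\,\sum_iu_i|x_i|\leq h_L(u)\mbox{ for all }u=\sum_iu_i\alpha_i\in W\Big\}
$$
satisfies $\wh L\cap\R^n_{\geq0}=T(L\cap W)$, and $V(\wh L)/V(L)$ does not depend on $L$. Part (ii) of the next lemma takes the place of the case by case analysis of Coxeter groups in \cite{BoD}.

\begin{lemma}
\label{chamber}
Let $M=\frac12\cdot K+_0\frac12\cdot C$.
\begin{description}
\item[(i)] The bodies $\wh K,\wh C,\wh M$ satisfy \eqref{triple}.
\item[(ii)] If $\Lambda(J)<\frac14$ for $\wh M$, then $T^{-1}\R^J$ is a sum of some of the $E_j$.
\end{description}
\end{lemma}
\proof Let $\bar u=(u_1,\ldots,u_n)\in\R^n_{\geq0}$ be an exterior normal at a smooth point $x\in\partial\wh M$ with positive coordinates. Up to scaling, $u=\sum_iu_i\alpha_i$ is the only exterior normal of $M$ at $T^{-1}x\in{\rm int}\,W$. One of the inequalities defining $M$ is tight at this point, so
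$$
h_{\wh M}(\bar u)^2=\langle u,T^{-1}x\rangle^2=h_K(u)h_C(u)\geq h_{\wh K}(\bar u)h_{\wh C}(\bar u),
$$
proving (i).

The mirror image of $T^{-1}x$ through $\alpha_j^\bot$ lies in $M$, and hence $\langle u,\alpha_j\rangle\geq0$. If $\{i,j\}$ is an edge of the Coxeter graph, then this gives $u_j\geq u_i/2$; that is, $w_j\geq\frac12w_ix_j/x_i$. The function $F(y)=\min\{1,e^{y_j-y_i}\}$ satisfies $F+\partial_iF=\one_{\{y_j>y_i\}}$ almost everywhere. By \eqref{div},
$$
\int\min\{w_i,w_j\}\,d\sigma\geq\frac12\int Fw_i\,d\sigma=\frac12\,V(\{x\in\wh M:\,|x_j|>|x_i|\}).
$$
Since $i$ and $j$ may be exchanged, the left hand side is at least $\frac14V(\wh M)$. Thus $\Lambda(J)\geq\frac14$ whenever an edge joins $J$ to $J^c$, proving (ii).
\proofbox

\section{Proofs of Theorems~\ref{main}, \ref{mainvol} and \ref{mainM}}
\label{secmain}

We reduce to $\lambda=\frac12$ as in \cite{BoD}. For $t\in[0,1]$, let $K_t=(1-t)\cdot K+_0t\cdot C$ and
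$$
\psi(t)=\log V(K_t)-(1-t)\log V(K)-t\log V(C).
$$
The $K_t$ are invariant, and $(1-\lambda)\cdot K_s+_0\lambda\cdot K_t\subset K_{(1-\lambda)s+\lambda t}$. So $\psi$ is concave by the theorem of \cite{BoK}. Moreover, $\psi(0)=\psi(1)=0$, and $\psi'(0)=\mathcal D(K,C)$ by Alexandrov's variational formula (see \cite{BLYZ}). Therefore,
\begin{equation}
\label{psi}
2\min\{t,1-t\}\,\psi(\tfrac12)\leq\psi(t)\leq t\,\mathcal D(K,C).
\end{equation}
Put $\delta=\varepsilon/\tau$ in Theorems~\ref{main} and \ref{mainvol}. Then $\psi(\frac12)\leq\delta/2$ in all three theorems. We may assume that $c_0n^3\delta\leq1$. Otherwise there is nothing to prove about \eqref{incl}, and \eqref{vol} holds with $K'=K$ and the dilate $C'$ of $K$ of volume $V(C)$.

Let $M=K_{1/2}$, after dilating $K$ and $C$ so that $V(\wh K)=V(\wh C)=1$. Then $V(\wh M)\leq e^{\delta/2}\leq1+\delta$, and $\wh K,\wh C,\wh M$ form a $\delta$-triple by Lemma~\ref{chamber}~(i).

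Take the partition and the map $\Psi$ provided by either part of Theorem~\ref{unc}. By Lemma~\ref{chamber}~(ii), each $U_k=T^{-1}\R^{J_k}$ is a sum of some of the $E_j$. Hence $W=\bigoplus_k(W\cap U_k)$, and $\Theta=T^{-1}\Psi T$ is a dilation on each $U_k$ and commutes with $G$. Inclusions and volume ratios between $\Gamma$-invariant sets can be checked inside $W$. So the conclusions of Theorem~\ref{unc} hold for $K,C,M$ themselves, with $\Theta$ and $U_k$ in place of $\Psi$ and $\R^{J_k}$.

For \eqref{vol}, we use part (ii), and set $R=\bigoplus_k(M\cap U_k)$. For \eqref{incl}, we use part (i), and set
$$
R=\bigoplus_{k=1}^m{\rm conv}\big((\Theta K\cup\Theta^{-1}C)\cap U_k\big).
$$
The latter $R$ is the convex hull of the direct sums occurring in part (i), so $(1-\eta)R\subset\Theta K\cap\Theta^{-1}C$. It also contains $\Theta K$ and $\Theta^{-1}C$, because averaging over the $G_j$ with $E_j\subset U_k^\bot$ shows that an invariant convex body contains its projection to $U_k$. In both cases, $K'=\Theta^{-1}R$ and $C'=\Theta R$ form the required invariant extremal pair.
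\proofbox

\section{Proof of Theorem~\ref{sharp}}
\label{secsharp}

In (i) and (ii), the summands of an invariant extremal pair span complementary coordinate subspaces. In (ii) and (iii), $d$ denotes the left hand side of \eqref{vol}, and we may assume that $d\leq\frac1{10}$.\medskip

\noindent{\bf (i)} We modify the truncated boxes of \cite{BoD}. Let $k=\lfloor n/2\rfloor$ and $J=\{1,\ldots,k\}$, and let $P$ be the direct sum of the unit $l_1$-balls of $\R^J$ and $\R^{J^c}$. Define $\theta\leq2\eta$ by $e^{-\theta}=1-\eta$, and set
$$
K=\{x\in P:\,|x_1|+|x_n|\leq2-2\eta\},\qquad C=\{(e^\theta p,e^{-\theta}q):\,(p,q)\in K\}.
$$
For uniform $x\in P$, the variables $1-|x_1|$ and $1-|x_n|$ are independent, with distribution functions $r^k$ and $r^{n-k}$. So for $\gamma\in[1,2]$, the part of $P$ where $|x_1|+|x_n|\leq\gamma$ has volume $(1-(2-\gamma)^n/\binom nk)V(P)$. Let $\Sigma$ be the part of $\partial K$ where $|x_1|+|x_n|=2-2\eta$. Differentiating in $\gamma$ and using $\binom nk\geq\max\{2,\frac{2^n}{n+1}\}$, we obtain
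$$
\sigma(\Sigma)=(2-2\eta)\,n(2\eta)^{n-1}\binom nk^{-1}V(P)\lesssim n^2\eta^{n-1}V(K),
$$
where $\sigma$, $\nu$ and the $w_i$ now refer to $K$. As $\int w_i\,d\sigma=V(K)$ by \eqref{div}, we have
$$
V(K)\,\mathcal D(K,C)=\int_{\partial K}\left(\log\frac{h_C(\nu)}{h_K(\nu)}-\theta(w_J-w_{J^c})\right)d\sigma.
$$
The integrand vanishes off $\Sigma$. On $\Sigma$, we have $|w_J-w_{J^c}|\leq2\eta$ and
$$
\frac{h_C(\nu)}{h_K(\nu)}=\max_{x\in K}\frac{e^\theta|x_1|+e^{-\theta}|x_n|}{2-2\eta}\leq e^{-\theta}+\frac{\sinh\theta}{1-\eta}=1+O(\eta^2).
$$
Thus $\mathcal D(K,C)\lesssim n^2\eta^{n+1}$.

Suppose that \eqref{incl} holds with $\eta'$ in place of $\eta$. If the basis vectors $e_1,e_n\in K$ belong to different summands of $K'$, then $(1-\eta')(e_1+e_n)\in K$, so $\eta'\geq\eta$. Otherwise $h_{C'}/h_{K'}$ takes the same value at $e_1$ and $e_n$. This value is at least $(1-\eta')e^\theta$ and at most $e^{-\theta}/(1-\eta')$, so again $\eta'\geq\eta$.\medskip

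\noindent{\bf (ii)} For $\rho>0$ and $a\in\R^n$, with the convention $x_{n+1}=0$, let
$$
K(\rho,a)=\{x\in\R^n:\,|x_i|+\rho|x_{i+1}|\leq e^{a_i}\mbox{ for }i=1,\ldots,n\}.
$$
The function $g(r)=\log V(K(e^r,0))$ is non-increasing, and it is concave by Pr\'ekopa's theorem. Since $K(\rho,0)$ lies between $\frac1{1+\rho}[-1,1]^n$ and $[-1,1]^n$, the right derivative satisfies
$$
0\geq g'(r)\geq g(r+1)-g(r)\geq-ens\mbox{ \ for }r\leq\log s.
$$
Let $\theta=s/n^2$. Among the numbers $r=\log s-j\theta$ with integer $1\leq j\leq1/\theta$, there is therefore one with $g'(r)-g'(r+\theta)\leq6ns\theta$. Put $\rho=e^r\in[s/e,s]$, $a_i=i\theta$, $K=K(\rho,0)$ and $C=K(\rho,a)$. Then $K_t\subset K(\rho,ta)$, and $\log V(K(\rho,ta))=t\sum_ia_i+g(r+t\theta)$. Hence
$$
\mathcal D(K,C)=\psi'(0)\leq\theta(g'(r)-g'(r+\theta))\leq6(s/n)^3.
$$
The uniform distributions on $K$ and $K'$ differ by at most $d$ on any Borel set, and so do those on $C$ and $C'$.

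If $m\geq2$, then some $x_i$ and $x_{i+1}$ are independent on $K'$. On $K$, the density of $(|x_i|,|x_{i+1}|)$ at $(p,q)\in[0,1]^2$ has the form $\phi_1(p)\phi_2(q)\one_{\{p+\rho q\leq1\}}$, where the $\phi_j$ are non-increasing. Here $\phi_2$ is constant on $[0,1-\rho]$, and rescaling $x_{i-1}$ shows that $\phi_1\geq(1-\rho)\phi_1(0)$. So the density is at least $1-\rho$ wherever $p+\rho q\leq1$ and $q\leq1-\rho$. Consequently, the events $|x_i|>1-\frac\rho2$ and $|x_{i+1}|>\frac12$ have probabilities $\gtrsim s$ and $\gtrsim1$ on $K$. They are disjoint on $K$ and independent on $K'$, which forces $d\gtrsim s$.

If $m=1$, then $C'=e^bK'$ for some $b\in\R$. We have $K\cap e^{-b}C=K(\rho,a')$ for the non-decreasing sequence $a_i'=\min\{a_i-b,0\}$, so $V(K\cap e^{-b}C)\leq e^{\sum_ia_i'}V(K)$. In addition, $V(e^{-b}C)\geq e^{\sum_i(a_i-b)-ens\theta}V(K)$. Hence
$$
(1-2d)^2\leq\frac{V(K\cap e^{-b}C)^2}{V(K)V(e^{-b}C)}\leq\exp\Big(ens\theta-\sum_i|a_i-b|\Big).
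$$
As $\sum_i|a_i-b|\geq\lfloor n^2/4\rfloor\theta\geq\frac29s$ and $ens\theta\leq\frac17s$, we again get $d\gtrsim s$.\medskip

\noindent{\bf (iii)} For small $s$ and $\theta$, consider the centered trapezoid
$$
C_\theta=\{(x,y):\,|y|\leq1,\;|x|\leq e^\theta+sy\}-(0,se^{-\theta}/3)
$$
of area $4e^\theta$. Summing over the four sides gives
$$
\mathcal D(C_0,C_\theta)=\sum_\pm\frac{(1\pm s)(3\mp s)}6\log\frac{3\mp se^{-\theta}}{3\mp s}+\frac{3+s^2}3\log\frac{3e^\theta+s^2e^{-\theta}}{3+s^2}-\theta.
$$
This analytic function is even in $s$ and vanishes for $s=0$. For $\theta=0$, it vanishes together with its $\theta$-derivative. Hence it is $O(s^2\theta^2)$, and $K=C_0$ and $C=C_s$ satisfy $\mathcal D(K,C)\lesssim s^4$.

If $m=2$, then $K'=-K'$, and so $d\gtrsim V(K\Delta(-K))\gtrsim s$. If $m=1$, then $V(K\Delta rC)\lesssim d$ for some $r>0$. Comparing areas gives $|r^2e^s-1|\lesssim d$, and comparing heights gives $|r-1|\lesssim d$. Therefore $d\gtrsim s$.
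\proofbox

\begin{thebibliography}{99}
\small
\bibitem{AlA} G. Alberti, L. Ambrosio: A geometrical approach to monotone functions in $\R^n$. Math. Z., 230 (1999), 259--316.
\bibitem{BaF} F. Barthe, M. Fradelizi: The volume product of convex bodies with many hyperplane symmetries. Amer. J. Math., 135 (2013), 311--347.
\bibitem{BoL} B. Bollob\'as, I. Leader: Products of unconditional bodies. In: Geometric aspects of functional analysis, Birkh\"auser, 1995, 13--24.
\bibitem{BoT} B. Bollob\'as, A. Thomason: Projections of bodies and hereditary properties of hypergraphs. Bull. London Math. Soc., 27 (1995), 417--424.
\bibitem{BoD} K.J. B\"or\"oczky, A. De: Stability of the Logarithmic Brunn-Minkowski inequality in the case of many hyperplane symmetries. arXiv:2101.02549.
\bibitem{BoH} K.J. B\"or\"oczky, M. Henk: Cone-volume measure and stability. Adv. Math., 306 (2017), 24--50.
\bibitem{BoK} K.J. B\"or\"oczky, P. Kalantzopoulos: Log-Brunn-Minkowski inequality under symmetry. Trans. Amer. Math. Soc., 375 (2022), 5987--6013.
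\bibitem{BLYZ} K.J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang: The log-Brunn-Minkowski inequality. Adv. Math., 231 (2012), 1974--1997.
\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi, B. Maurey: The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. J. Funct. Anal., 214 (2004), 410--427.
\bibitem{Dis} V.I. Diskant: Stability of the solution of the Minkowski equation. Siberian Math. J., 14 (1973), 466--469.
\bibitem{ElK} R. Eldan, B. Klartag: Dimensionality and the stability of the Brunn-Minkowski inequality. Ann. Sc. Norm. Super. Pisa, 13 (2014), 975--1007.
\bibitem{FHT} A. Figalli, P. van Hintum, M. Tiba: Sharp quantitative stability for the Pr\'ekopa-Leindler and Borell-Brascamp-Lieb inequalities. arXiv:2501.04656.
\bibitem{FMP} A. Figalli, F. Maggi, A. Pratelli: A mass transportation approach to quantitative isoperimetric inequalities. Invent. Math., 182 (2010), 167--211.
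\bibitem{Gro} H. Groemer: On the Brunn-Minkowski theorem. Geom. Dedicata, 27 (1988), 357--371.
\bibitem{Gue} O. Gu\'edon: Kahane-Khinchine type inequalities for negative exponent. Mathematika, 46 (1999), 165--173.
\bibitem{Hum} J.E. Humphreys: Reflection groups and Coxeter groups. Cambridge, 1990.
\bibitem{Kla} B. Klartag: Poincar\'e inequalities and moment maps. Ann. Fac. Sci. Toulouse Math., 22 (2013), 1--41. arXiv:1104.2791.
\bibitem{KoM} A.V. Kolesnikov, E. Milman: Local $L^p$-Brunn-Minkowski inequalities for $p<1$. Mem. Amer. Math. Soc., 277 (2022).
\bibitem{Led} M. Ledoux: Spectral gap, logarithmic Sobolev constant, and geometric bounds. Surveys in Differential Geometry, IX (2004), 219--240.
\bibitem{LSX} Y. Liu, Q. Sun, G. Xiong: The centered logarithmic Brunn-Minkowski inequality. arXiv:2610.10152.
\bibitem{LoS} L. Lov\'asz, M. Simonovits: Random walks in a convex body and an improved volume algorithm. Random Structures Algorithms, 4 (1993), 359--412.
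\bibitem{MaR} J.M. Machado, J.P.G. Ramos: A height transportation approach to the quantitative Pr\'ekopa-Leindler inequality. arXiv:2611.03295.
\bibitem{McC} R.J. McCann: A convexity principle for interacting gases. Adv. Math., 128 (1997), 153--179.
\bibitem{Mil} E. Milman: On the role of convexity in isoperimetry, spectral gap and concentration. Invent. Math., 177 (2009), 1--43.
\bibitem{Min} G.J. Minty: Monotone (nonlinear) operators in Hilbert space. Duke Math. J., 29 (1962), 341--346.
\bibitem{OAI} OpenAI: The logarithmic Brunn-Minkowski conjecture. Preprint, September 2026, github.com/openai/math.
\bibitem{Sar} C. Saroglou: Remarks on the conjectured log-Brunn-Minkowski inequality. Geom. Dedicata, 177 (2015), 353--365.
\bibitem{Sch} R. Schneider: Convex bodies: the Brunn-Minkowski theory. Cambridge, 2014.
\bibitem{Seg} A. Segal: Remark on stability of Brunn-Minkowski and isoperimetric inequalities for convex bodies. In: Lecture Notes in Math., 2050, Springer, 2012, 381--391.
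\bibitem{Uhr} B. Uhrin: Curvilinear extensions of the Brunn-Minkowski-Lusternik inequality. Adv. Math., 109 (1994), 288--312.
\end{thebibliography}

\end{document}
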